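\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\res}{res}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Confluent Hamiltonians and confluent KZ equations]{Confluent Hamiltonians and confluent Knizhnik--Zamolodchikov equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give short, self-contained proofs of the theorems of Gaiur, Mazzocco and Rubtsov on confluent isomonodromic Hamiltonians and on the compatibility of the confluent Knizhnik--Zamolodchikov equations. The irregular times at a pole define a local coordinate. In this coordinate the confluence of the Hamiltonians is one application of the residue theorem, and a second application shows that all Hamiltonians are partial derivatives of one explicit function. We also show that, from Poincar\'e rank three onwards, the operators as originally printed commute only modulo Casimirs. Our Hamiltonians supply the missing Casimir terms.
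\end{abstract}
\maketitle

\section*{Introduction}

In this paper we consider the Hamiltonians that arise when simple poles of a connection on the Riemann sphere collide, together with their quantisation. Our aim is to derive the main results of \cite{GMR} about them from the residue theorem and the Jacobi identity.

Reshetikhin \cite{Res} obtained the Knizhnik--Zamolodchikov (KZ) equations by quantising the Schlesinger system. Flat connections with poles of higher order, whose times are the positions of the poles, appear in \cite{Res} and in the work of Felder and Rembado \cite{FR}. The corresponding Gaudin models are studied in \cite{FFTL}. Irregular times in arbitrary Poincar\'e rank were included for $\mathfrak{sl}_2$ by Jimbo, Nagoya and Sun \cite{JNS}. Recently Jie Sun \cite{Sun} used Wakimoto modules to construct a flat connection on covacua along all deformations of an irregular type with regular semisimple leading term. The equations of Gaiur, Mazzocco and Rubtsov \cite{GMR} involve only the times produced by confluence, but they are written in the enveloping algebra and need no assumption on the leading terms. Let us recall them.

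Let $\g\neq0$ be a finite-dimensional complex Lie algebra with a non-degenerate invariant symmetric form, for example $\mathfrak{gl}_m$, and let $e_\alpha$ be an orthonormal basis. Fix distinct poles $u_1,\dots,u_n,u_\infty=\infty$ with Poincar\'e ranks $r_i\ge0$, and let $\mathfrak L=\bigoplus_i\g[z]/z^{r_i+1}\g[z]$ be the sum of their Takiff algebras. Put $A^{(i)}_k=\sum_\alpha e_\alpha\otimes(e_\alpha z^k)^{(i)}$. The second factor is read in the Poisson algebra $S(\mathfrak L)$ in the classical case, and in $U(\mathfrak L)$ in the quantum case. For $X=\sum e_\alpha\otimes X_\alpha$ and $Y=\sum e_\alpha\otimes Y_\alpha$ we write $X\cdot Y=\sum X_\alpha Y_\alpha$; this is $\mathrm{Tr}_0\,XY$ in \cite{GMR}.

The times are the positions $t^{(i)}_0:=u_i$ of the finite poles and the coefficients of
\[
P_i(z)=t^{(i)}_1z+\dots+t^{(i)}_{r_i}z^{r_i},\qquad t^{(i)}_1\neq0,\qquad i=1,\dots,n,\infty .
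\]
If $r_i=0$ we take $P_i(z)=z$. Let $\M^{(i)}_{jk}$ be the coefficient of $z^k$ in $P_i(z)^j$. The connection is
\begin{equation}\label{eq:A}
A(\lambda)=\sum_{i=1}^n\sum_{j=0}^{r_i}\frac{B^{(i)}_j}{(\lambda-u_i)^{j+1}}-\sum_{j=1}^{r_\infty}B^{(\infty)}_j\lambda^{j-1},
\qquad B^{(i)}_j=\sum_{k=j}^{r_i}\M^{(i)}_{jk}A^{(i)}_k .
\end{equation}
Set $T(\lambda)=\frac12A(\lambda)\cdot A(\lambda)$ and
\[
\xi_i=\lambda-u_i,\quad T_i=T\quad(i\ne\infty),\qquad\qquad \xi_\infty=1/\lambda,\quad T_\infty=-\lambda^2T .
\]
The spectral invariants and the Hamiltonians of \cite{GMR} are defined by\footnote{We cite \cite{GMR} by the numbering of its arXiv version. Theorem 0.10 there includes times at $\infty$ but does not display the polynomial part of \eqref{eq:A}. We take that part from \cite[Section 3]{GMR}. Our $S^{(\infty)}_j$ is the formula for a finite pole, applied to $A\,\dd\lambda$ in the coordinate $1/\lambda$.}
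\begin{equation}\label{eq:H}
S^{(i)}_j=\res_{\lambda=u_i}\xi_i^{\,j}\,T_i\,\dd\lambda,\qquad H^{(i)}_0=S^{(i)}_0,\qquad
\sum_{k=1}^{r_i}\M^{(i)}_{jk}H^{(i)}_k=S^{(i)}_j\quad(1\le j\le r_i).
\end{equation}
For a Fuchsian connection these are the Schlesinger Hamiltonians. By a \emph{Casimir} we mean a linear combination of the $S^{(i)}_j$ with $j>r_i$; Lemma \ref{lm:cas} justifies the name. We omit the index $i$ when the pole is fixed.

The first theorem contains \cite[Theorems 0.6 and 0.7]{GMR} and the Poisson property of confluence.

\begin{theorem}\label{th:conf}
Let $r\ge1$ and $P(z)=t_1z+\dots+t_rz^r$, $t_1\ne0$. Let $A_\eps(\lambda)$ be a classical connection \eqref{eq:A} having a pole of rank $r-1$ at $u=t_0$, with coefficients $A_0,\dots,A_{r-1}$ and times $t_1,\dots,t_{r-1}$, and a simple pole at $v=u+P(\eps)$, with residue $C$ and Hamiltonian $H_v$. Put $A_r=0$. Assume that, as $\eps\to0$,
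\begin{equation}\label{eq:lim}
A^\eps_k:=A_k+\eps^kC\longrightarrow\tilde A_k,\qquad k=0,\dots,r,
\end{equation}
and that the coefficients at the other poles converge. Then:
\begin{enumerate}
\item[(a)] $A_\eps$ tends to a connection $\tilde A$ of the form \eqref{eq:A} with a pole of rank $r$ at $u$, with coefficients $\tilde A_0,\dots,\tilde A_r$ and times $t_1,\dots,t_r$.
\item[(b)] The Poisson brackets of the $A^\eps_k$ tend to the Takiff brackets of degree $r$.
\item[(c)] Modulo Casimirs, $\sum_{k=0}^{r-1}H_k\,\dd t_k+H_v\,\dd v$ tends to $\sum_{k=0}^r\tilde H_k\,\dd t_k$, where $\tilde H_k$ are the Hamiltonians \eqref{eq:H} of $\tilde A$. The Hamiltonians at the other poles tend to those of $\tilde A$.
\end{enumerate}
Hence, by induction, every cascade of such confluences takes the Schlesinger Hamiltonians to the Hamiltonians \eqref{eq:H}.
\end{theorem}

The expansions assumed in \cite{GMR}, with the ranks indexed as in Section 4.2 there, are
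\[
C\sim\sum_{j\ge-r}W^{[j]}\eps^j,\qquad A_k=-\sum_{l=1}^{r-k}W^{[-k-l]}\eps^{-l}+A^{[k,0]}+O(\eps).
\]
They give \eqref{eq:lim} with $\tilde A_k=W^{[-k]}+A^{[k,0]}$ for $k<r$ and $\tilde A_r=W^{[-r]}$.

Our proofs rest on one change in \eqref{eq:H}. Define a local coordinate $\zeta_i$ vanishing at $u_i$ by $\xi_i=P_i(\zeta_i)$, and put
\begin{equation}\label{eq:K}
K^{(i)}_k=\res_{\lambda=u_i}\zeta_i^{\,k}\,T_i\,\dd\lambda .
\end{equation}
The second theorem is the compatibility of the confluent KZ equations.

\begin{theorem}\label{th:KZ}
The following hold in $U(\mathfrak L)$, for all ranks $r_1,\dots,r_n,r_\infty$.
\begin{enumerate}
\item[(a)] $K^{(i)}_0=H^{(i)}_0$. For $1\le k\le r_i$, the difference $K^{(i)}_k-H^{(i)}_k$ is a Casimir which depends on no times other than $t^{(i)}_1,\dots,t^{(i)}_{r_i}$.
\item[(b)] The operators $\partial/\partial t^{(i)}_k-K^{(i)}_k$, one for each time, commute.
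\item[(c)] The operators $\nabla^{(i)}_k=\partial/\partial t^{(i)}_k-H^{(i)}_k$ satisfy $[\nabla^{(i)}_k,\nabla^{(j)}_l]=0$ unless $i=j$ and $k,l\ge1$. The remaining commutators are Casimirs. Those at $u_i$ all vanish if and only if $r_i\le2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The confluent Hamiltonians are defined in \cite[Section 4]{GMR} only up to Casimirs. With this understanding, (a) and (b) are \cite[Theorem 0.10]{GMR} in full. Read literally, that theorem says that the $\nabla^{(i)}_k$ themselves commute. Part (c) proves this in all cases where it is true, and Example \ref{ex:3} is a direct counterexample in rank three. The argument in \cite[Section 6.1]{GMR} quotes the commutativity of the Gaudin Hamiltonians. Compatibility also requires equality of the cross derivatives, which is checked in \cite[Section 4.4]{GMR} only for examples of ranks one and two.
\end{remark}

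\begin{remark}
Several ingredients are known. The link between the times and jets of local coordinates is noted in \cite[Remark 0.4]{GMR}, and such jets are standard in the theory of conformal blocks \cite{TUY}. Takiff brackets were obtained from colliding poles in \cite{Ch,MPR}. Lemma \ref{lm:comm} is the usual commutativity of quadratic Gaudin Hamiltonians (see \cite{FFTL}), which we reprove. The kernel in Lemma \ref{lm:pot} generates the Grunsky coefficients, whose role in changes of coordinate for a free boson is well known \cite[Section 2.3]{Al}. Its terms coupling different poles have the shape of the master function of \cite{JNS,NS}. What we add is the use of \eqref{eq:K}. It replaces the matrix induction of \cite[Section 4.3]{GMR} by a single contour integral, and it makes the equality of cross derivatives automatic. No result of \cite{GMR} or of the other references is used in the proofs.
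\end{remark}

The paper has three sections. Section 1 rewrites the connection and compares $K$ with $H$. Section 2 treats confluence and proves Theorem \ref{th:conf}. Section 3 treats the quantum equations and proves Theorem \ref{th:KZ}; it does not depend on Section 2.

\section{Takiff algebras and spectral invariants}

From now on we allow $P_i$ to have any degree, provided that $P_i(0)=0\neq P_i'(0)$. Its coefficients of order greater than $r_i$ affect $\zeta_i$ and $K$, but not $A$, $S$ or $H$. We write $[e_\alpha,e_\beta]=c_{\alpha\beta\gamma}e_\gamma$ and sum over repeated Greek indices. The constants $c_{\alpha\beta\gamma}$ are totally antisymmetric. We put $a\circ b=ab+ba$, and contour integrals include the factor $1/(2\pi\sqrt{-1})$.

\subsection{The connection as a resolvent}
Let $D$ be the disjoint union of small discs $D_1,\dots,D_n,D_\infty$, each centred at $z=0$. For a holomorphic function $f$ on $D$, with Taylor coefficients $f^{(i)}_k$ on $D_i$, put
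\[
J(f)=\sum_i\sum_{k=0}^{r_i}f^{(i)}_kA^{(i)}_k .
\]
Thus $J(f)_\alpha$ is the class of $e_\alpha\otimes f$ in $\mathfrak L$, and
\begin{equation}\label{eq:J}
[J(f)_\alpha,J(g)_\beta]=c_{\alpha\beta\gamma}J(fg)_\gamma .
\end{equation}
In particular $J(f)\cdot J(g)=J(g)\cdot J(f)$. We have $B^{(i)}_j=J(P_i^j)$, where $P_i^j$ is extended by zero outside $D_i$. Define
\[
x(z)=u_i+P_i(z)\ \text{ on }D_i\ \ (i\neq\infty),\qquad x(z)=1/P_\infty(z)\ \text{ on }D_\infty .
\]
Then $(\lambda-x)^{-1}$ equals $\sum_{j\ge0}P_i^j(\lambda-u_i)^{-j-1}$ on $D_i$ and $-\sum_{j\ge1}P_\infty^j\lambda^{j-1}$ on $D_\infty$. So \eqref{eq:A} reads
\begin{equation}\label{eq:res}
A(\lambda)=J\Big(\frac1{\lambda-x}\Big).
\end{equation}

\subsection{Hamiltonians modulo Casimirs}

\begin{lemma}\label{lm:cas}
Let $j>r_i$. Then $S^{(i)}_j$ depends on no times other than $t^{(i)}_1,\dots,t^{(i)}_{r_i}$. At a finite pole it is central. At an irregular pole at $\infty$ it commutes with $T(\lambda)$, and it is central up to a term that vanishes under the Fuchs relation $J(1)=0$.
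\end{lemma}

\begin{proof}
At a finite pole $A=\sum_{a=0}^rB_a\xi^{-a-1}+O(1)$, so $S_j=\frac12\sum_{a+b=j-1}B_a\cdot B_b$ for $j>r$. By \eqref{eq:J}, and since $B_a=0$ for $a\ge j$,
\[
2[S_j,B_{l,\beta}]=c_{\alpha\beta\gamma}\sum_{a+b=j-1}B_{a,\alpha}\circ B_{b+l,\gamma}
=c_{\alpha\beta\gamma}\sum_{a+b=j-1+l}B_{a,\alpha}\circ B_{b,\gamma}.
\]
This vanishes because the last sum is symmetric in $\alpha,\gamma$. The $B_{l,\beta}$ span the Takiff algebra of the pole, so $S_j$ is central. Taking symbols gives the classical statement.

At $\infty$ we have $A\,\dd\lambda=\big(\sum_{a=0}^rB_a\xi^{-a-1}-J(1)\xi^{-1}+O(1)\big)\dd\xi$. Hence $S_j$ is the same central element, with the extra term $-B_r\cdot J(1)$ when $j=r+1$. The components of $B_r$ commute with those of $A(\lambda)$. The components of $J(1)$ commute with $T(\lambda)$ by invariance of the form.
\end{proof}

We write $\equiv$ for equality modulo Casimirs.

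\begin{lemma}\label{lm:KH}
At a pole of rank $r$ we have $K_0=H_0$, $K_k\equiv H_k$ for $1\le k\le r$, and $K_k\equiv0$ for $k>r$. The coefficients of these Casimirs depend only on $P$.
\end{lemma}

\begin{proof}
Since $\xi^j=P(\zeta)^j$,
\begin{equation}\label{eq:SK}
S_j=\sum_{k\ge j}\M_{jk}K_k ,
\end{equation}
and $S_k=K_k=0$ for $k>2r+1$. This system is triangular with diagonal entries $t_1^j\ne0$. So $K_k$ is a combination of the $S_j$ with $j\ge k$, which is a Casimir if $k>r$. Discarding these terms in \eqref{eq:SK} leaves the system \eqref{eq:H}.
\end{proof}

\section{Confluence procedure}

\begin{proof}[Proof of Theorem \ref{th:conf}]
Let $\zeta$ be the local inverse of $x(z)=u+P(z)$. Fix a small circle $\Gamma$ around $u$. For small $\eps\neq0$ it encloses $v\ne u$, and $\zeta(v)=\eps$. For $f=\sum f_kz^k$ holomorphic near $0$, Taylor's formula gives
\begin{equation}\label{eq:Je}
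J_\eps(f):=\sum_{k=0}^{r-1}f_kA_k+f(\eps)\,C=\sum_{k=0}^rf_kA^\eps_k+O(\eps)A^\eps_r\ \longrightarrow\ \sum_{k=0}^rf_k\tilde A_k .
\end{equation}

(a) By \eqref{eq:res}, the polar parts of $A_\eps$ at $u$ and $v$ add up to $J_\eps\big((\lambda-x)^{-1}\big)$. By \eqref{eq:Je} and \eqref{eq:res}, this tends to the required polar part of $\tilde A$, locally uniformly in $\lambda\ne u$.

(b) Each of the two summands defining $J_\eps$ satisfies the Poisson version of \eqref{eq:J}, and they Poisson commute with each other. So $J_\eps$ satisfies it too. Now $J_\eps(z^k)$ equals $A^\eps_k$ for $k\le r$ and $\eps^{k-r}A^\eps_r$ for $k>r$. Therefore
\[
\{A^\eps_{k,\alpha},A^\eps_{l,\beta}\}=
\begin{cases}
c_{\alpha\beta\gamma}A^\eps_{k+l,\gamma},&k+l\le r,\\
\eps^{k+l-r}c_{\alpha\beta\gamma}A^\eps_{r,\gamma},&k+l>r .
\end{cases}
\]
At $\eps=0$ these are the Takiff brackets. Brackets with the coefficients at other poles are zero for all $\eps$.

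(c) Put $H_r=0$. Since $\dd v=\sum_{k=0}^r\eps^k\dd t_k$, the coefficient of $\dd t_k$ is $H_k+\eps^kH_v$. Near $v$ we have $T_\eps=\frac12C\cdot C\,(\lambda-v)^{-2}+H_v(\lambda-v)^{-1}+O(1)$, and $C\cdot C$ is a Casimir. The residue theorem and Lemma \ref{lm:KH} in rank $r-1$ give
\[
\oint_\Gamma\zeta^k\,T_\eps\,\dd\lambda=K_k+\eps^kH_v+\tfrac12(\zeta^k)'(v)\,C\cdot C\equiv H_k+\eps^kH_v .
\]
By (a), the left hand side tends to $\tilde K_k$, and $\tilde K_k\equiv\tilde H_k$ by Lemma \ref{lm:KH} in rank $r$. By (b), any other choice of Casimirs with a finite limit changes the result by a central element. The Hamiltonians at the other poles are integrals over fixed contours, so they converge by (a).
\end{proof}

\section{Quantisation}

\subsection{Commutativity of the Hamiltonians}

\begin{lemma}\label{lm:comm}
$[T(\lambda),T(\mu)]=0$. Hence all the $H^{(i)}_k$ and $K^{(i)}_k$ commute with each other.
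\end{lemma}

\begin{proof}
Let $f=(\lambda-x)^{-1}$, $g=(\mu-x)^{-1}$, $X=J(f)$ and $Y=J(g)$. Since $(\lambda-\mu)fg=g-f$, formula \eqref{eq:J} and the antisymmetry of $c$ give
\[
(\lambda-\mu)[X\cdot X,Y_\beta]=c_{\alpha\beta\gamma}\,X_\alpha\circ(Y_\gamma-X_\gamma)=c_{\alpha\beta\gamma}\,X_\alpha\circ Y_\gamma .
\]
Take the anticommutator with $Y_\beta$ and sum over $\beta$. The terms $Y_\gamma X_\alpha Y_\beta+Y_\beta X_\alpha Y_\gamma$ drop out by antisymmetry, leaving
\[
(\lambda-\mu)[X\cdot X,Y\cdot Y]=c_{\alpha\beta\gamma}[Y_\beta Y_\gamma,X_\alpha]
=\tfrac12c_{\alpha\beta\gamma}\,[[e_\beta,e_\gamma],e_\alpha]\otimes fg^2 .
\]
This is zero by the Jacobi identity, because $c$ is cyclically symmetric.
\end{proof}

\subsection{A potential for the Hamiltonians}
For $F(z,w)$ holomorphic on $D\times D$, with Taylor coefficients $F^{(ij)}_{kl}$ on $D_i\times D_j$, put
\[
\langle F\rangle=\sum_{i,j}\ \sum_{k\le r_i,\ l\le r_j}F^{(ij)}_{kl}\,A^{(i)}_k\cdot A^{(j)}_l .
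\]
This linear map does not depend on the times. By \eqref{eq:res},
\begin{equation}\label{eq:T}
T(\lambda)=\frac12\Big\langle\frac1{(\lambda-x(z))(\lambda-x(w))}\Big\rangle .
\end{equation}
Let $s=P_\infty'(0)$. Define $E(z,w)$ by removing the zeros and poles of $s\,(x(z)-x(w))$ as follows: divide by $z-w$ if $z,w$ lie in the same disc, multiply by $z$ if $z\in D_\infty$, and multiply by $w$ if $w\in D_\infty$. These factors do not depend on the times. For small discs $E$ is holomorphic and nowhere zero on $D\times D$, so it has a holomorphic logarithm, locally in the times.

\begin{lemma}\label{lm:pot}
Let $\Phi=\frac12\langle\log E\rangle$. Then $K^{(i)}_k=\partial\Phi/\partial t^{(i)}_k$ whenever $t^{(i)}_k$ is a coefficient of $P_i$ or the position of a finite pole.
\end{lemma}

\begin{proof}
Write $\partial=\partial/\partial t^{(i)}_k$. Let $\phi(\lambda)=\zeta_i^k$ if $i\ne\infty$, and $\phi(\lambda)=-\lambda^2\zeta_\infty^k$ if $i=\infty$. Then $\partial x=\phi(x)$ on $D_i$ and $\partial x=0$ on the other discs. Also $K^{(i)}_k=\oint_\Gamma\phi\,T\,\dd\lambda$, where $\Gamma$ is a small positively oriented circle in the coordinate $\xi_i$. Shrink the discs so that $\Gamma$ separates $x(D_i)$ from the other $x(D_j)$. For generic $(z,w)\in D\times D$ the residue theorem gives
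\[
\oint_\Gamma\frac{\phi(\lambda)\,\dd\lambda}{(\lambda-x(z))(\lambda-x(w))}
=\frac{\partial x(z)-\partial x(w)}{x(z)-x(w)}+\frac{\partial s}{s}=\partial\log E(z,w).
\]
The term $\partial s/s$ is zero for $i\neq\infty$. For $i=\infty$ it is the residue at $\lambda=\infty$, where the integrand is $-(s\lambda)^{-k}(1+O(1/\lambda))\,\dd\lambda$ with $k\ge1$. The two ends of the displayed identity are holomorphic on $D\times D$, so they agree everywhere. Apply $\frac12\langle\,\cdot\,\rangle$ and use \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:KZ}(a), (b)]
Part (a) follows from Lemmas \ref{lm:cas} and \ref{lm:KH}. For two time derivatives $\partial,\partial'$ with Hamiltonians $K,K'$, Lemmas \ref{lm:comm} and \ref{lm:pot} give
\[
[\partial-K,\partial'-K']=[K,K']-\partial\partial'\Phi+\partial'\partial\Phi=0 .\qedhere
\]
\end{proof}

The same proof applies to the operators $\hbar\,\partial-K$ for any $\hbar$.

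\subsection{The operators without the Casimir terms}
It remains to determine when the Casimir terms can be left out.

\begin{proof}[Proof of Theorem \ref{th:KZ}(c)]
By Lemmas \ref{lm:comm} and \ref{lm:pot},
\[
[\partial-H,\partial'-H']=\partial'H-\partial H'=\partial'(H-K)-\partial(H'-K').
\]
By (a), this vanishes unless both times are among the $t_1,\dots,t_r$ of one pole. Fix that pole, and put $\omega=\sum_{k=1}^rH_k\,\dd t_k$ and $L_a=\sum_{k=1}^r\M_{ak}\,\partial/\partial t_k$ for $a\ge1$. Then $\omega(L_a)=S_a$ for $a\le r$, and $L_a=0$ for $a>r$. Since $L_aP=P^a$ modulo $z^{r+1}$, we have $[L_a,L_b]=(b-a)L_{a+b-1}$.

Now add terms $t_{r+1}z^{r+1}+\dots+t_{2r+1}z^{2r+1}$ to $P$, and define $\bar L_a$ in the same way, with $2r+1$ in place of $r$. These fields satisfy the same commutation relations. By \eqref{eq:SK} and Lemma \ref{lm:pot}, $S_a=\bar L_a\Phi$ for all $a\ge1$. The $S_a$ do not depend on the added coefficients, so
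\[
L_aS_b-L_bS_a=[\bar L_a,\bar L_b]\Phi=(b-a)S_{a+b-1}.
\]
Hence, for $1\le a,b\le r$,
\[
\sum_{k,l=1}^r\M_{ak}\M_{bl}\,[\nabla_k,\nabla_l]=-\dd\omega(L_a,L_b)=
\begin{cases}
0,&a+b-1\le r,\\
(a-b)S_{a+b-1},&a+b-1>r .
\end{cases}
\]
As $\M$ is invertible, the commutators are Casimirs, and they vanish if $r\le2$. If $r\ge3$, take $(a,b)=(2,r)$. The element $S_{r+1}$ is non-zero by the Poincar\'e--Birkhoff--Witt theorem, since its symbol contains the term $B_1\cdot B_{r-1}$.
\end{proof}

\begin{example}\label{ex:3}
Take one finite pole of rank $3$, and $r_\infty=0$. Then
\[
B_0=A_0,\quad B_1=t_1A_1+t_2A_2+t_3A_3,\quad B_2=t_1^2A_2+2t_1t_2A_3,\quad B_3=t_1^3A_3 ,
\]
and $S_2=B_0\cdot B_1$, $S_3=B_0\cdot B_2+\frac12B_1\cdot B_1$. Solving \eqref{eq:H} gives $H_3=t_1^{-3}S_3$ and $H_2=t_1^{-2}S_2-2t_2t_1^{-4}S_3$. Direct differentiation yields
\[
[\nabla_2,\nabla_3]=\frac{\partial H_2}{\partial t_3}-\frac{\partial H_3}{\partial t_2}
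=-\frac{B_0\cdot B_3+B_1\cdot B_2}{t_1^5}=-\frac{S_4}{t_1^5}\ne0 .
\]
\end{example}

\begin{thebibliography}{FFTL}

\bibitem[Al]{Al} A. Alexandrov, \emph{KP integrability of triple Hodge integrals. I. From Givental group to hierarchy symmetries}, arXiv:2009.01615.

\bibitem[Ch]{Ch} Yu. Chernyakov, \emph{Integrable systems obtained by puncture fusion from rational and elliptic Gaudin systems}, Theoret. and Math. Phys. \textbf{141} (2004).

\bibitem[FFTL]{FFTL} B. Feigin, E. Frenkel, V. Toledano Laredo, \emph{Gaudin models with irregular singularities}, Adv. Math. \textbf{223} (2010); arXiv:math/0612798.

\bibitem[FR]{FR} G. Felder, G. Rembado, \emph{Singular modules for affine Lie algebras, and applications to irregular WZNW conformal blocks}, arXiv:2012.14793.

\bibitem[GMR]{GMR} I. Gaiur, M. Mazzocco, V. Rubtsov, \emph{Isomonodromic deformations: confluence, reduction and quantisation}, Comm. Math. Phys. \textbf{400} (2023), 1385--1461; arXiv:2106.13760.

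\bibitem[JNS]{JNS} M. Jimbo, H. Nagoya, Juanjuan Sun, \emph{Remarks on the confluent KZ equation for $\mathfrak{sl}_2$ and quantum Painlev\'e equations}, J. Phys. A \textbf{41} (2008), 175205.

\bibitem[MPR]{MPR} F. Musso, M. Petrera, O. Ragnisco, \emph{Algebraic extensions of Gaudin models}, arXiv:nlin/0410016.

\bibitem[NS]{NS} H. Nagoya, Juanjuan Sun, \emph{Confluent primary fields in the conformal field theory}, arXiv:1002.2598.

\bibitem[Res]{Res} N. Reshetikhin, \emph{The Knizhnik--Zamolodchikov system as a deformation of the isomonodromy problem}, Lett. Math. Phys. \textbf{26} (1992), 167--177.

\bibitem[Sun]{Sun} Jie Sun, \emph{Irregular modules, quantum isomonodromy, and the irregular KZ--BPZ correspondence}, arXiv:2612.06809.

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno, Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. \textbf{19} (1989), 459--566.

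\end{thebibliography}

\end{document}
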